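\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CLP}{\mathit{CLP}}
\newcommand{\poly}{\mathit{poly}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ext}{ext}

\title{Restricted Max-Min Allocation:\\ A Short Proof of the $(4+\delta)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Mao showed that restricted max-min allocation can be approximated in polynomial time within a factor $4+\delta$ of the optimal value of the configuration LP, for every constant $\delta>0$. Their algorithm maintains a stack of layers linked by node-disjoint alternating paths. We give a short proof of their theorem that uses neither layers nor paths. It rests on one observation: if the bundles that obstruct an improvement are removed and their resources are reserved, what remains is another instance of the same improvement problem. This yields a four-step recursive procedure whose calls are all governed by a single inequality. For $n$ players and $m$ resources, the running time is $\poly(m,n)\cdot n^{O(1/\delta^4)}$.
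\end{abstract}

\section{Introduction}

\paragraph*{Background}
An instance of the restricted max-min allocation problem, also called the restricted Santa Claus problem, consists of a set $P$ of $n$ players and a set $R$ of $m$ indivisible resources. Resource $r$ has a value $v_r\ge 0$, and each player desires some of the resources. We must distribute the resources among the players. A player's welfare is the total value of the desired resources that the player receives, and the smallest welfare is to be maximized. Ratios below $2$ are NP-hard to achieve~\cite{BD05}.

Bansal and Sviridenko~\cite{BS06} introduced the configuration LP for this problem. Feige~\cite{F08} showed that its integrality gap is constant, and Haeupler et al.~\cite{HSS11} turned his argument into an algorithm. Building on Haxell's alternating trees~\cite{H95}, Asadpour et al.~\cite{AFS12} bounded the gap by $4$, through a local search with no known polynomial time bound. Pol\'a\v{c}ek and Svensson~\cite{PS12} obtained the ratio $4+\delta$ in quasi-polynomial time. Annamalai et al.~\cite{AKS17} made the local search polynomial at the ratio $12.33$. Cheng and Mao lowered this to $6+\delta$~\cite{CM18} and then to $4+\delta$~\cite{CM19}, which to our knowledge is still the best ratio in polynomial time. The latter paper also bounds the integrality gap by $3.808$. That separate result has been improved non-constructively to $3.534$ by Haxell and Szab\'o~\cite{HS23} and to $3.4$ by Boehmer and Huang~\cite{BH26}, and we do not revisit it.

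Two other works are close to ours. Davies et al.~\cite{DRZ20} replaced alternating paths by exchanges in a matroid, while keeping the layers. An earlier version of their paper states the ratio $4+\delta$, and its revised arXiv version proves $6+\delta$. Bamas et al.~\cite{BLMRS24} gave a recursive local search for a polymatroid generalization of the problem, with ratio $4+\delta$ for two resource values and $8+\delta$ for arbitrary values.

\paragraph*{Our Contribution}
We give a simpler proof of the main theorem of~\cite{CM19}.

\begin{theorem}\label{thm:main}
Let $T^*$ be the optimal value of the configuration LP. For every $\delta\in(0,1]$, an allocation in which every player has welfare at least $T^*/(4+\delta)$ can be computed deterministically in $\poly(m,n)\cdot n^{O(1/\delta^4)}$ time.
\end{theorem}

The proof in~\cite{CM19} maintains four invariants on a stack of layers, using a theory of node-disjoint alternating paths and canonical decompositions. It derives geometric growth of the layers from a dual solution, and it bounds the running time by counting signature vectors as integer partitions. We replace all of this by one induction (Lemma~\ref{lem:augment}). A call of our procedure receives only a partial solution and a set of reserved resources, and it knows nothing about the calls that led to it. The sole quantitative requirement is that the reserved value be at most about three times the number of unserved players. As a by-product, the exponent of $n$ drops from the $O(\delta^{-6}\log\frac1\delta)$ of~\cite{CM19} to $O(\delta^{-4})$.

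The new element is this form of the subproblem, together with the induction that it permits. Several ingredients are borrowed. The matroid is that of~\cite{DRZ20}, and Lemma~\ref{lem:lp} adapts the counting in their expansion lemma to the configuration LP. Oversized addable edges, lazy updates, and measuring progress on a logarithmic scale come from~\cite{AKS17}. Limited blocking and the argument for Lemma~\ref{lem:block} are due to Cheng and Mao~\cite{CM19}. A recursive organization of the local search already appears in~\cite{BLMRS24}. We prove everything that we use, apart from textbook facts about matchings and matroids.

\section{Preliminaries}

Fix $\eps=\delta/30\le 1/30$. We may assume that $\eps$ is rational and that $n\ge2$. For $D\subseteq R$, write $v[D]=\sum_{r\in D}v_r$.

\subsection{The configuration LP}\label{sec:lp}

For a target $T$, let $\cC_p(T)$ consist of the sets $C$ of resources desired by $p$ with $v[C]\ge T$. These sets are the \emph{configurations} of $p$. The program $\CLP(T)$ asks for numbers $x_{p,C}\ge0$ such that
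\[
\sum_{C\in\cC_p(T)}x_{p,C}\ge1\quad(p\in P),
\qquad\qquad
\sum_{p\in P}\ \sum_{C\in\cC_p(T):\,r\in C}x_{p,C}\le1\quad(r\in R).
\]
It is feasible exactly for the targets up to some value $T^*$, and $T^*$ is an upper bound on the optimum of the allocation problem. The LP appears only in the analysis.

Our algorithm takes a guess $T>0$. It either aborts or gives every player welfare at least $T/(4+22\eps)$, and we will show that it cannot abort when $T\le T^*$. The guesses are chosen in Section~\ref{sec:time}. Until then, we scale the values so that
\[
T=4+22\eps ,
\]
and the aim is to give every player welfare at least $1$.

\subsection{Fat and thin edges}

A resource is \emph{fat} if its value is at least $1$, and \emph{thin} otherwise. A \emph{thin edge}, or just an \emph{edge}, is a pair $e=(p,R_e)$, where $R_e$ is a set of thin resources desired by $p$ and $v[R_e]\ge1$. The edge is \emph{$w$-minimal} if $v[R_e]\ge w$ and every proper subset of $R_e$ has value less than $w$. In that case $v[R_e]<w+1$. Any edge of value at least $w\ge1$ can be trimmed to a $w$-minimal edge by dropping resources one at a time.

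For a set $\cS$ of edges, $P(\cS)$ and $R(\cS)$ denote the players and the resources that occur in its edges. We say that $\cS$ \emph{avoids} $W\subseteq R$ if $R(\cS)\cap W=\emptyset$.

\subsection{A matroid for the fat resources}

For $U\subseteq P$, let $\nu(U)$ be the largest number of players in $U$ that can be matched to distinct fat resources that they desire. This is the rank function of a transversal matroid, whose dual matroid has the rank function
\[
\rho(X)=|X|+\nu(P\setminus X)-\nu(P),\qquad X\subseteq P
\]
(see~\cite[Chapter 39]{S03}). We can evaluate $\rho$ by bipartite matching. Setting $\rho(\cS)=\rho(P(\cS))$ gives a matroid on the edges, in which the edges of one player are parallel copies of that player. The \emph{deficiency} of $\cS$ is
\[
\df(\cS)=\rho(P)-\rho(\cS)=|P\setminus P(\cS)|-\nu(P\setminus P(\cS))\ \le\ n .
\]
It counts the players left unserved when $P(\cS)$ is served by thin resources and the fat resources are matched optimally to the others. A player $p$ is \emph{addable} for $\cS$ if $\rho(P(\cS)\cup\{p\})>\rho(\cS)$.

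As usual, $\cS$ is \emph{independent} if $\rho(\cS)=|\cS|$, and $\cS'$ \emph{spans} $\cS$ if $\rho(\cS'\cup\cS)=\rho(\cS')$. We use two elementary properties of matroids.
\begin{itemize}
\item Spanning is transitive. If $\cS'$ spans $\cS$, then $\rho(\cS')\ge\rho(\cS)$, and $\cS'\cup\cZ$ spans $\cS\cup\cZ$ for every $\cZ$.
\item Let $\cS$ be independent. Scan the edges of $\cZ$, adding each one to $\cS$ if independence is preserved. The result, denoted by $\ext(\cS,\cZ)$, is independent and spans $\cS\cup\cZ$.
\end{itemize}

A \emph{packing} is an independent set of $1$-minimal edges, no two of which share a resource. A packing of deficiency $0$, together with a matching of the remaining players to fat resources, gives every player welfare at least $1$. So it suffices to find such a packing.

\section{An Approximation Algorithm}

Three ideas drive the algorithm.

\emph{Reserved resources}. We improve a packing without touching a set $W$ of reserved resources. As long as $v[W]$ is at most about three times the deficiency, the LP guarantees many new edges outside $W$. We collect some of them in a set $\cA$.

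\emph{Recursion}. Some edges $\cB$ of the packing may share resources with $\cA$. We remove them, reserve the resources of both $\cA$ and $\cB$, and improve the rest of the packing recursively. The deficiency rises by $|\cB|$, and the reserved value rises by at most about $2|\cA|+|\cB|$. Hence the factor three is preserved if $|\cA|$ is not much larger than $|\cB|$. Afterwards we can put back whichever edges of $\cB$ are still needed, because their resources were reserved.

\emph{Limited blocking}. We choose $\cA$ so that an edge of the packing blocks, on average, hardly more than one edge of $\cA$. Consequently, either $\cB$ is large enough for the recursion, or many edges of $\cA$ can be used at once.

\begin{definition}
Let $\cE$ be a packing that avoids a set $W$ of thin resources. The pair $(\cE,W)$ is \textbf{admissible} if $\df(\cE)\ge1$ and
\[
v[W]\le(3+13\eps)\df(\cE).
\]
\end{definition}

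Both routines below take an admissible pair as input, and both use the notation
\[
d=\df(\cE),\qquad s=\lceil\eps^3d\rceil .
\]

\subsection{Building phase}

While $\cA$ is being built, an edge $e\in\cE$ is \emph{saturated} if $v[R_e\cap R(\cA)]>\eps^2$. A thin resource is \emph{inactive} if it lies in $W$, in $R(\cA)$, or in a saturated edge. The other thin resources are \emph{active}.

\begin{quote}
\textsc{Build}$(\cE,W)$
\begin{enumerate}
\item Set $\cA:=\emptyset$.
\item Repeat $s$ times: find a player who is addable for $\cE\cup\cA$ and desires active resources of total value at least $1+\eps$. If there is none, abort the whole algorithm. Otherwise, add to $\cA$ a $(1+\eps)$-minimal edge of this player that uses only active resources.
\item Return $\cA$.
\end{enumerate}
\end{quote}

By construction, the edges of $\cA$ avoid $W$ and share no resources with each other. Also, $\cE\cup\cA$ is an independent set of size $|\cE|+|\cA|$.

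\subsection{Augmenting phase}

An edge $a\in\cA$ is \emph{blocked} by a set $\cB\subseteq\cE$ if $v[R_a\setminus R(\cB)]<1$.

\begin{quote}
\textsc{Augment}$(\cE,W)$
\begin{enumerate}
\item Set $\cA:=\textsc{Build}(\cE,W)$. Let $\cB$ be the set of edges of $\cE$ that share a resource with $\cA$, and let $\cF:=\cE\setminus\cB$.
\item Trim each edge of $\cA$ that is not blocked by $\cB$ to a $1$-minimal edge with no resource in $R(\cB)$. Let $\cI$ be the set of trimmed edges ($\cA$ itself is unchanged), and let $\cE':=\ext(\cF\cup\cB,\cI)$. If $|\cE'|\ge|\cE|+\eps s$, return $\cE'$.
\item Set $\cF:=\textsc{Augment}\bigl(\cF,\;W\cup R(\cA)\cup R(\cB)\bigr)$.
\item Set $\cB:=\ext(\cF,\cB)\setminus\cF$, and go to step~2.
\end{enumerate}
\end{quote}

The complete algorithm starts from $\cE=\emptyset$ and repeats $\cE:=\textsc{Augment}(\cE,\emptyset)$ while $\df(\cE)>0$.

\section{Analysis of the approximation algorithm}

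\subsection{Finding addable edges}

The next lemma is our only use of the constraints of the LP.

\begin{lemma}\label{lem:lp}
Suppose that $\CLP(T)$ is feasible. Let $\cS$ be a set of edges, and let $Z$ be a set of thin resources with $v[Z]<(3+21\eps)\df(\cS)$. Then some player who is addable for $\cS$ desires thin resources outside $Z$ of total value at least $1+\eps$.
\end{lemma}

\begin{proof}
Let $U$ be the set of addable players. Then $P\setminus U$ is the closure of $P(\cS)$ in the matroid, so
\[
\df(\cS)=\rho(P)-\rho(P\setminus U)=|U|-\nu(U).
\]
Take a solution $x$ of $\CLP(T)$, and scale down each player's variables so that they sum to exactly $1$. Consider the configurations of the players in $U$. Selecting one fat resource from each configuration that has one gives a fractional matching between $U$ and the fat resources. In a bipartite graph, no fractional matching is larger than a maximum matching, so these configurations have total weight at most $\nu(U)$. The remaining configurations of $U$ contain only thin resources, and their total weight is at least $|U|-\nu(U)=\df(\cS)$.

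If the lemma fails, each of these remaining configurations $C$ has $v[C\cap Z]\ge T-(1+\eps)=3+21\eps$. The resource constraints then give
\[
v[Z]\ \ge\ \sum_{p,C}x_{p,C}\,v[C\cap Z]\ \ge\ (3+21\eps)\df(\cS),
\]
contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:build}
If $\CLP(T)$ is feasible and $(\cE,W)$ is admissible, then \textsc{Build}$(\cE,W)$ does not abort.
\end{lemma}

\begin{proof}
Whenever \textsc{Build} looks for a player, $|\cA|\le s-1<\eps^3d$. Each edge of $\cA$ has value less than $3$, so $v[R(\cA)]\le3\eps^3d\le\eps d$. The edges of $\cE$ share no resources, so at most $3\eps^3d/\eps^2=3\eps d$ of them are saturated, and each has value less than $2$. The inactive resources therefore have value at most
\[
(3+13\eps)d+\eps d+6\eps d=(3+20\eps)d<(3+21\eps)(1-\eps^3)d .
\]
Since $\df(\cE\cup\cA)=d-|\cA|>(1-\eps^3)d$, Lemma~\ref{lem:lp} supplies the required player.
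\end{proof}

\subsection{Bounding the number of blocked edges}

\begin{lemma}\label{lem:block}
Let $\cA$ be the output of \textsc{Build}$(\cE,W)$. Every $\cB\subseteq\cE$ blocks at most $(1+\eps)|\cB|$ edges of $\cA$.
\end{lemma}

\begin{proof}
For each $b\in\cB$, mark the last edge added to $\cA$ that shares a resource with $b$, if there is one. Just before that edge was added, $b$ was not saturated, so all other edges of $\cA$ together take value at most $\eps^2$ from $R_b$. Thus the unmarked edges together take value at most $\eps^2|\cB|$ from $R(\cB)$. A blocked edge has value at least $1+\eps$, so it takes more than $\eps$ from $R(\cB)$. Hence at most $\eps|\cB|$ unmarked edges are blocked, and at most $|\cB|$ edges are marked.
\end{proof}

\subsection{Correctness of the recursion}

\begin{lemma}\label{lem:augment}
Let $(\cE,W)$ be admissible. Then \textsc{Augment}$(\cE,W)$ halts, and the following hold.
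\begin{enumerate}
\item[(i)] Unless the algorithm aborts, the call returns a packing that avoids $W$, spans $\cE$, and has deficiency at most $(1-\eps^4)d$.
\item[(ii)] The calls that it makes in step~3 are on admissible pairs. Their deficiencies $d_1,d_2,\dots$ satisfy $d_j\ge(1+\eps^4)d$ and $d_{j+1}\le(1-\eps^4)d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $d\le n$. An abort ends the execution, so we follow the call only until one occurs. Write $W'=W\cup R(\cA)\cup R(\cB)$ for the current $\cB$. We show that whenever step~2 begins,
\begin{equation}\label{eq:inv}
\cF\text{ avoids }W',\qquad\text{and}\qquad \cF\cup\cB\text{ is a packing that spans }\cE .
\end{equation}
This is clear after step~1. Note also that $\cB$ only shrinks, so it always consists of edges of $\cE$ that share a resource with $\cA$.

\emph{Step 2.} The edges of $\cI$ lie inside distinct edges of $\cA$. They therefore share no resources with each other, with $W$, or with $\cF$, and they were trimmed to avoid $R(\cB)$. So $\cE'$ is a packing that avoids $W$. It spans $\cF\cup\cB\cup\cI$, and hence it spans $\cE\cup\cI$ by~\eqref{eq:inv}. The set $\cE\cup\cI$ is independent because $\cE\cup\cA$ is. Consequently,
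\begin{equation}\label{eq:size}
|\cE'|\ge|\cE|+|\cI|\qquad\text{and}\qquad|\cE'|\ge|\cF|+|\cB| .
\end{equation}
If $\cE'$ is returned, its deficiency is at most $d-\eps s\le(1-\eps^4)d$, which gives (i).

\emph{Step 3.} Suppose instead that $|\cE'|<|\cE|+\eps s$. Let $g=|\cE|-|\cF|$, so that $\df(\cF)=d+g$. By~\eqref{eq:size}, we have $|\cI|<\eps s$ and $|\cB|<g+\eps s$. Lemma~\ref{lem:block} now gives
\[
s\ \le\ |\cI|+(1+\eps)|\cB|\ <\ (1+\eps)g+3\eps s .
\]
Thus $g>0$ and $s<\frac{1+\eps}{1-3\eps}\,g\le(1+5\eps)g$. In particular,
\[
\df(\cF)>d+s/2\ge(1+\eps^4)d .
\]
Each edge of $\cA$ has value less than $2+\eps$. Each edge of $\cB$ is $1$-minimal and has a resource in $R(\cA)$, so its resources outside $R(\cA)$ have value less than $1$. Therefore
\[
v[W']-v[W]\ \le\ (2+\eps)s+|\cB|\ <\ (2+2\eps)s+g\ <\ (3+13\eps)g .
\]
Adding $v[W]\le(3+13\eps)d$ shows that $(\cF,W')$ is admissible. Its deficiency exceeds $d$, so the induction hypothesis applies to the call in step~3. (If $d=n$, this shows that step~3 is never reached.)

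\emph{Step 4.} By induction, the new $\cF$ is a packing that avoids $W'$ and spans the old $\cF$. So the new $\cF\cup\cB$ still spans $\cE$, and no two of its edges share a resource. Step~4 makes this set independent without changing its span, and it can only shrink $W'$. This restores~\eqref{eq:inv}.

Finally, the packing returned by one call in step~3 is the input of the next. So $d_{j+1}\le(1-\eps^4)d_j$ by induction. This completes (ii), and it shows that the loop ends.
\end{proof}

\subsection{Running time}\label{sec:time}

\begin{lemma}\label{lem:time}
On an admissible pair, \textsc{Augment} takes $\poly(m,n)\cdot n^{O(1/\eps^4)}$ time, whether or not $\CLP(T)$ is feasible.
\end{lemma}

\begin{proof}
Give a call of deficiency $d$ the \emph{level} $\lfloor\log_{1+\eps^4}d\rfloor$. Levels lie in $\{0,\dots,L\}$, where $L=\lfloor\log_{1+\eps^4}n\rfloor=O(\eps^{-4}\log n)$. By Lemma~\ref{lem:augment}(ii), the children of a call in the recursion tree have distinct levels, all higher than the level of their parent. A call is therefore determined by the set of levels on its path from the root. So there are at most $2^{L+1}=n^{O(1/\eps^4)}$ calls. Each call has at most $n$ children, and its own work takes $\poly(m,n)$ time.
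\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a guess $T$. The pair $(\cE,\emptyset)$ is admissible for every packing $\cE$ of positive deficiency. By Lemma~\ref{lem:augment}(i), the algorithm either aborts or reaches deficiency $0$ within $n$ top-level calls, and Lemma~\ref{lem:time} bounds the time of each. If $T\le T^*$, it does not abort, by Lemmas~\ref{lem:build} and~\ref{lem:augment}(ii). In the original scale, every player then has welfare at least $T/(4+22\eps)$.

It remains to choose the guesses. We may assume that $T^*>0$, since otherwise any allocation will do. In a solution of $\CLP(T^*)$, the least valuable configuration of positive weight has value exactly $T^*$, because otherwise a larger target would be feasible. Its most valuable resource $r$ satisfies $v_r\le T^*\le mv_r$. We run the algorithm for all guesses $T=(1+\eps)^iv_r$ with $r\in R$, $v_r>0$ and integer $0\le i\le\log_{1+\eps}m$, and keep the best allocation found. These $O(\eps^{-1}m\log(2m))$ runs fit within the stated time bound. One of the guesses satisfies $T^*/(1+\eps)<T\le T^*$, and it yields the ratio
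\[
(1+\eps)(4+22\eps)\le4+30\eps=4+\delta. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS17}
C.~Annamalai, C.~Kalaitzis, and O.~Svensson.
Combinatorial algorithm for restricted max-min fair allocation.
\emph{ACM Transactions on Algorithms}, 13(3):37:1--37:28, 2017.

\bibitem{AFS12}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{BLMRS24}
\'E.~Bamas, A.~Lindermayr, N.~Megow, L.~Rohwedder, and J.~Schl\"oter.
Santa Claus meets makespan and matroids: Algorithms and reductions.
In \emph{SODA}, pages 2829--2860, 2024. arXiv:2307.08453.

\bibitem{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{STOC}, 2006.

\bibitem{BD05}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods.
\emph{SIGecom Exchanges}, 5(3), 2005.

\bibitem{BH26}
K.~Boehmer and C.-C.~Huang.
Integrality gap of 3.4 for Santa Claus: A topology-based analysis.
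arXiv:2611.15392, 2026.

\bibitem{CM18}
S.-W.~Cheng and Y.~Mao.
Restricted max-min fair allocation.
In \emph{ICALP}, article 37, 2018. arXiv:1804.10902.

\bibitem{CM19}
S.-W.~Cheng and Y.~Mao.
Restricted max-min allocation: Approximation and integrality gap.
In \emph{ICALP}, article 38, 2019. arXiv:1905.06084.

\bibitem{DRZ20}
S.~Davies, T.~Rothvoss, and Y.~Zhang.
A tale of Santa Claus, hypergraphs and matroids.
In \emph{SODA}, 2020. Revised version at arXiv:1807.07189.

\bibitem{F08}
U.~Feige.
On allocations that maximize fairness.
In \emph{SODA}, 2008.

\bibitem{HSS11}
B.~Haeupler, B.~Saha, and A.~Srinivasan.
New constructive aspects of the Lov\'asz local lemma.
\emph{Journal of the ACM}, 58(6), 2011.

\bibitem{H95}
P.~E.~Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11(3):245--248, 1995.

\bibitem{HS23}
P.~Haxell and T.~Szab\'o.
Improved integrality gap in max-min allocation, or topology at the North Pole.
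In \emph{SODA}, 2023.

\bibitem{PS12}
L.~Pol\'a\v{c}ek and O.~Svensson.
Quasi-polynomial local search for restricted max-min fair allocation.
In \emph{ICALP}, 2012. arXiv:1205.1373.

\bibitem{S03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
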